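\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,times,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\tF}{{\mathrm F}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Robust reduced-rank regression in polynomial time:\\ the cost of rank and of adaptive outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Gaussian reduced-rank regression with $n$ observations, $p$ predictors, $m$ responses, rank $r$ and a fraction $\eps$ of outliers, the minimax squared error is $r(p+m)/n+\eps^2$. We determine, up to logarithmic factors and within the low-degree framework, the additional error that polynomial-time computation costs. Under Huber's contamination, and whenever outliers cannot depend on later observations, the cost is $\min\{r\eps^2,\eps(pm/n)^{1/2}\}$. If outliers may depend on the whole sample, it is $\min\{r\eps^2,\eps(pm/n)^{1/2}+\eps pm/n\}$. The upper bounds are unconditional. The lower bounds are proved for low-degree polynomial tests, and they extend to all polynomial-time estimators if the underlying testing problems are hard. In this sense the minimax rate is out of reach at intermediate ranks, and two contamination models with the same minimax rate have computational rates that differ by a power of the dimension. In some regimes, efficient estimation is consistent under one model while its error diverges under the other.
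\end{abstract}

\section{Introduction}

Suppose that $m$ responses are regressed on $p$ predictors, that the coefficient matrix has low rank, and that some of the $n$ observations are outliers. \citet{she} describe this situation by the mean-shift model
\begin{equation}\label{model}
Y=XB^*+C^*+\mathcal E,
\end{equation}
in which $B^*\in\mathbb R^{p\times m}$ has rank at most $r$ and $C^*$ has at most $\eps n$ nonzero rows. They prove that the global minimizer of a nonconvex criterion predicts $XB^*+C^*$ at nearly the minimax rate. Their guarantees for a computable solution, and for $B^*$ itself, are conditional on regularity assumptions. For Gaussian predictors, \citet{gao} showed that the minimax squared error for $B^*$ under Huber's contamination is of order
\[
R_0=r(p+m)/n+\eps^2 .
\]
Outliers therefore cost $\eps^2$, whatever the dimensions and the rank. Gao's estimator maximizes a regression depth, and he left efficient computation open.

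Efficient methods are well developed for a single response \citep{dkongs,adil}, including trace regression with a low-rank parameter \citep{thompson,li}. With many responses one can apply robust mean estimation to the products $x_iy_i^\T$. The usual analysis then needs about $pm/\eps^2$ observations to reach squared error near $\eps^2$, as many as without a rank constraint. Our first question is how much of the benefit of rank reduction survives when an estimator must be both robust and computable.

Our second question is whether it matters that the outliers depend on the clean data. Answering \citet{blmt}, \citet{bv} proved that adaptive and oblivious adversaries are equivalent after a polynomial increase in sample size. \citet{canonne} separated the two statistically for Gaussian mean testing, and gave evidence that the separation vanishes for efficient tests. They also recorded the prevailing view that adaptivity does not matter for estimation. The computational separations known to us either concern a logarithmic factor caused by deleting clean points \citep{dks,dkk18}, or use specially built concept classes and cryptographic assumptions \citep{bhms}.

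We answer both questions through the rates
\begin{align*}
R_{\rm o}&=R_0+\min\Big\{r\eps^2,\ \eps\Big(\frac{pm}{n}\Big)^{1/2}\Big\},\\
R_{\rm a}&=R_0+\min\Big\{r\eps^2,\ \eps\Big(\frac{pm}{n}\Big)^{1/2}+\eps\,\frac{pm}{n}\Big\}.
\end{align*}
Up to logarithmic factors, $R_{\rm o}$ is attained in polynomial time against online adversaries, who cannot see future observations, and $R_{\rm a}$ is attained against all adversaries. Each rate has a matching low-degree lower bound. Without a restriction on computing time, the rate is $R_0$ in both cases. Table~\ref{tab} shows how far apart the three rates can be. To our knowledge, this is the first evidence that adaptivity alone can cost a power of the dimension in a classical estimation problem whose minimax rate it leaves unchanged.

\begin{table}[h]
\centering
\caption{Orders of the three rates when $m=p$}\label{tab}
\begin{tabular}{cccccc}
\toprule
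$n$&$r$&$\eps$&Minimax, $R_0$&Online, $R_{\rm o}$&Adaptive, $R_{\rm a}$\\
\midrule
$p^{4/3}$&$p^{1/3}$&constant&$1$&$p^{1/3}$&$p^{1/3}$\\
$p^{3/2}$&$p^{1/2}$&constant&$1$&$p^{1/4}$&$p^{1/2}$\\
$p^{7/4}$&$p^{1/2}$&$p^{-1/6}$&$p^{-1/4}$&$p^{-1/24}$&$p^{1/12}$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:model} sets out the model and states the upper bounds. Section~\ref{sec:hard} gives the lower bounds, and Section~\ref{sec:comp} the algorithms. The proofs are collected in the Appendix.

Throughout, $d=p+m$, $D=pm$, $L=\log n$ and $\ell=\log(1/\eps)$. The Frobenius, spectral and nuclear norms are $\|\cdot\|_\tF$, $\|\cdot\|_2$ and $\|\cdot\|_*$, and $\ip{\cdot}{\cdot}$ is the trace inner product. We write $\mathcal T_r(H)$ for a best rank-$r$ approximation of $H$, and
\[
\|H\|_{(j)}=\max\{\ip HM:\ \mathrm{rank}(M)\le j,\ \|M\|_\tF\le1\}.
\]
The symbol $\lesssim$ hides a universal constant. The universal constants $A,A_1,\ldots$ are large and $c,c_0$ are small.

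\section{Contaminated Reduced-Rank Regression}\label{sec:model}

\subsection{The contamination framework}

The clean sample consists of $n$ independent pairs with
\[
x_i\sim N(0,I_p),\qquad y_i=B^{*\T}x_i+e_i,\qquad e_i\sim N(0,\Sigma)\text{ independent of }x_i .
\]
We assume that
\[
\mathrm{rank}(B^*)\le r\le p\wedge m,\quad \|B^*\|_2\le\tau_0,\quad \|\Sigma-I\|_2\le\eps,\quad \eps\le c_0,\quad d\le c_0^2n .
\]
The numbers $r$, $\eps$ and $\tau_0\ge1$ are known. The bound $\tau_0$ affects only the running time, through its logarithm. The noise covariance is known to accuracy $\eps$, which is the accuracy with which contaminated data can determine a covariance matrix \citep{cgr}. Exactly isotropic noise is included. The loss $\|\hat B-B^*\|_\tF^2$ is the excess prediction error at a new clean observation.

\begin{definition}
An adversary who knows $B^*$ and $\Sigma$ replaces at most $\eps n$ of the pairs $(x_i,y_i)$. The contamination is \emph{adaptive} if there is no further restriction. It is \emph{online} if, for every $i$, the $i$th observed pair depends only on the first $i$ clean pairs and on randomness independent of the clean sample.
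\end{definition}

Huber's mixture model with weight $\eps/2$ is an online contamination, outside an event of probability $e^{-\eps n/6}$. So are outliers fixed in advance and malicious noise. Model \eqref{model} is the case in which only responses are replaced. Our upper bounds also allow corrupted predictors, and hence leverage points. Our lower bounds corrupt responses only.

\subsection{Attainable rates}

\begin{theorem}\label{th:upper}
Each of the following bounds is attained by an estimator, with probability $1-O(1/n)$.
\begin{enumerate}
\item[(i)] Under adaptive contamination, $\|\hat B-B^*\|_\tF^2\lesssim L^3R_0$.
\item[(ii)] Under adaptive contamination and in polynomial time, $\|\hat B-B^*\|_\tF^2\lesssim L^3R_{\rm a}$.
\item[(iii)] Under online contamination and in polynomial time, $\|\hat B-B^*\|_\tF^2\lesssim L^3R_{\rm o}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is essentially Gao's result. We include a short proof that covers adaptive outliers and does not require $rd/n$ to be small. No estimator improves on the order $R_0$, even under Huber's contamination \citep{gao}.
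\end{remark}

\begin{remark}
All three rates have the same order if $r$ is bounded, if $r\asymp p\wedge m$, if $n\lesssim d/\eps^2$, or if $n\gtrsim D/\eps^2$. In these cases the minimax rate is nearly attained in polynomial time. The gaps occur at intermediate ranks and sample sizes, and $R_{\rm a}$ exceeds $R_{\rm o}$ in order only when $n$ is smaller than $pm$.
\end{remark}

\subsection{Connections and scope}

The lower bounds use the low-degree method \citep{hopkins,kwb}. Hiding an unbalanced mixture by matching moments goes back to \citet{dks}; see also \citet{bb}. Planting by a negative spike is due to \citet{bkw}, and a planted vector with matched variance is studied by \citet{maowein}. What is new here is a negative spike that couples outlying rows to clean rows while leaving the clean rows exactly independent.

Algorithm~\ref{alg1} combines two known ideas, spectral reweighting \citep{dkk17} and robust gradient iteration \citep{prasad}. Algorithm~\ref{alg2} appears to be new. Independence between outliers and clean points, on which it relies, was exploited for testing by \citet{canonne}.

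Three limitations should be kept in mind. The design is Gaussian with known covariance. The lower bounds let $C^*$ depend on the noise, as Huber's model does, so they do not cover a deterministic $C^*$. Finally, low-degree hardness is evidence of computational hardness and not a proof of it, and general forms of the low-degree conjecture have counterexamples \citep{jia,mao}. We therefore state the hypothesis that we need explicitly.

\section{Nonasymptotic Hardness Analysis}\label{sec:hard}

One construction serves both models, with $\theta=0$ for online and $\theta=1$ for adaptive contamination. Assume $\eps^2n\ge d$, fix a degree $k\ge2$, and let
\begin{equation}\label{b}
0<b\le b_\theta=c\min\Big\{r\eps^2,\ \eps\Big(\frac{pm}{k^8n}\Big)^{(1+\theta)/2}\Big\},\qquad \beta^2=b/r .
\end{equation}
Draw the following independently:
\begin{itemize}
\item $X\in\mathbb R^{n\times p}$, $V\in\mathbb R^{m\times r}$ and $B_0\in\mathbb R^{p\times m}$, with independent centred normal entries of variances $1$, $1/m$ and $b/D$, respectively;
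\item labels $s_1,\ldots,s_n$, equal to $1$ with probability $1-\eps/2$ and to $1-2/\eps$ otherwise, so that $E(s_i)=0$.
\end{itemize}
With $S=\diag(s_i)$, put
\begin{equation}\label{K}
\Gamma=S(XX^\T-pI)S,\qquad \Pi_\theta=VV^\T-\theta\frac rmI,\qquad K=\frac{\beta^2}{p}\,\Gamma\otimes\Pi_\theta .
\end{equation}
Let $\mathcal G$ be the event that at most $\eps n$ labels differ from one, $\|V\|_2\le3$ and $\|SX\|_2^2\le An/\eps$. Lemma~\ref{lem:real} shows that $I+K$ is positive definite on $\mathcal G$. Let $P_\theta$ be the law of $(X,Y)$, where
\[
Y=Y_0+\theta XB_0,\qquad \vect(Y_0)\mid X,S,V,B_0\ \sim\ N(0,\,I+K1_{\mathcal G}),
\]
and the first Kronecker factor acts on the row index. Let $Q_\theta$ be the same law with $K=0$.

Under $Q_\theta$ there are no outliers and no low-rank signal. Under $P_\theta$, by Lemma~\ref{lem:real}, the rows with $s_i=1$ follow a reduced-rank regression with $\|B^*\|_\tF^2$ close to $b$.

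\begin{theorem}\label{th:low}
Let $f(X,Y)$ be a polynomial of degree at most $k$ in $Y$, whose coefficients are arbitrary measurable functions of $X$. If $f$ has finite variance under $Q_\theta$, then
\[
|E_{P_\theta}(f)-E_{Q_\theta}(f)|\le k^{-1}\{\var_{Q_\theta}(f)\}^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{th:red}
Suppose also that $b\ge A_1(rd/n+\eps^2\ell^2)$. Let an estimator satisfy $\|\hat B-B^*\|_\tF^2\le b/200$ with probability at least $0.9$, uniformly over the model of Section~\ref{sec:model}, under online contamination if $\theta=0$ and under adaptive contamination if $\theta=1$. Then one call to the estimator, a singular value decomposition and a sort yield a test of $Q_\theta$ against $P_\theta$ whose two error probabilities sum to at most $0.2$.
\end{theorem}

For $k=\lceil L^2\rceil$, Theorem~\ref{th:low} shows that polynomials of superlogarithmic degree fail to separate the two laws even weakly. The low-degree method then predicts the following.

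\medskip\noindent\textbf{Hypothesis H.} \emph{For $k=\lceil L^2\rceil$ and $b=b_\theta$, along any sequence of parameters with $n\to\infty$, no polynomial-time test of $Q_\theta$ against $P_\theta$ has error probabilities summing to at most $0.2$.}

\begin{corollary}\label{cor}
Assume Hypothesis H, and take any sequence of parameters as in Section~\ref{sec:model} with $n\to\infty$. No polynomial-time estimator has squared error $o(R_{\rm o}/L^{18})$ with probability tending to one, uniformly over the model with online contamination. The same holds for $o(R_{\rm a}/L^{18})$ with adaptive contamination.
\end{corollary}

\begin{remark}
Let $m=p$, let $\eps$ be fixed and let $r$ be a large constant. Then $n\asymp p$ observations suffice statistically for squared error of order $\eps^2$. Yet $b_0=cr\eps^2$ for all $n\le p^2/(k^8r^2\eps^2)$. Under Hypothesis H, an efficient estimator needs $p^{2-o(1)}$ observations to remove the factor $r$. Rank reduction then saves almost nothing.
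\end{remark}

\begin{remark}
The gain from adaptivity is visible in \eqref{K}. For independent copies, $\ip{\Pi_0}{\Pi_0'}$ has order $r^2/m$, whereas $\ip{\Pi_1}{\Pi_1'}$ has order $r/m$. Centring $VV^\T$ makes different rows dependent. The term $XB_0$ cancels this dependence among the clean rows, so that only the outliers carry it. A lower bound built on independent and identically distributed mixtures cannot reveal this effect, because such mixtures are online contaminations.
\end{remark}

The instances above use a noise covariance within $\eps^2$ of the identity. The next result shows that neither gap is an artefact of this tolerance.

\begin{theorem}\label{th:iso}
Suppose also that $b\le ck^{-4}(\eps rm)^{1/2}n^{-1/4}$. Replace $K$ by $K+\beta^2S\otimes\Pi_1$, and divide $Y$ by $\{1-(1-\theta)b/m\}^{1/2}$ under both laws. Then Theorems~\ref{th:low} and~\ref{th:red} hold for the modified laws, and in Theorem~\ref{th:red} the estimator need only work when $\Sigma=I$.
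\end{theorem}

Up to powers of $k$, the extra condition follows from \eqref{b} if $\eps^4p\le m$ when $\theta=0$, and if $r\eps^5p\le m$ when $\theta=1$. It also holds for all entries in the last row of Table~\ref{tab}. Outside the range of Theorem~\ref{th:iso}, we do not know the computational rate for exactly isotropic noise.

\section{Computation}\label{sec:comp}

In this section we assume that
\begin{equation}\label{E}
\eps^2n\ge d+L,
\end{equation}
which can be arranged by increasing $\eps$. Set
\[
\delta=A\eps\ell,\qquad \rho=A\{(rd/n)^{1/2}+\eps\ell\},\qquad \kappa=A\big[\eps\ell^2+L^3\{(D/n)^{1/2}+D/n\}\big].
\]
The constant $c_0$ is small enough that $\delta\le1/4096$. Let $\mathcal W=\{w\in[0,1]^n:\sum_i(1-w_i)\le2\eps n\}$. For vectors, or vectorized matrices, $a_1,\ldots,a_n$, we say that $w$ \emph{passes} $(a_i;\kappa,\eta)$ if
\[
n^{-1}\sum_iw_ia_ia_i^\T\preceq(1+2\kappa+2\eta+2\eta^2)I .
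\]
Finding such weights is a semidefinite feasibility problem. As usual, we ignore the finite precision of convex programming. An algorithm that meets an infeasible program returns zero.

\begin{algorithm}[Reweighted reduced-rank regression]\label{alg1}
At every step, $u_i=y_i-B^\T x_i$ denotes the current residual.

\emph{Stage 1.} Start from $B=0$ and $\tau=\tau_0$. Repeat $\lceil\log_2(n\tau_0)\rceil$ times:
\begin{enumerate}
\item[(a)] find $w\in\mathcal W$ that passes both $(x_i;\delta,0)$ and $(u_i;\delta,2\tau)$;
\item[(b)] set $B\leftarrow B+n^{-1}\sum_iw_ix_iu_i^\T$ and $\tau\leftarrow\tau/2+70\delta$.
\end{enumerate}
Put $\hat B_1=\mathcal T_r(B)$.

\emph{Stage 2.} Start from $B=\hat B_1$ and $\tau=r^{1/2}$. Repeat $\lceil\log_2(nr)\rceil$ times:
\begin{enumerate}
\item[(c)] find $w\in\mathcal W$ that passes $(x_iu_i^\T;\kappa,\eta)$, where $\eta=(2\delta/\eps)^{1/2}\tau$;
\item[(d)] set $B\leftarrow\mathcal T_r(B+n^{-1}\sum_iw_ix_iu_i^\T)$ and $\tau\leftarrow\tau/2+150\{\rho+(\eps\kappa)^{1/2}\}$.
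\end{enumerate}
Put $\hat B_2=B$.
\end{algorithm}

\begin{theorem}\label{th:alg1}
Under \eqref{E} and adaptive contamination, with probability $1-O(1/n)$, we have $\|\hat B_1-B^*\|_2\le1/2$ and
\[
\|\hat B_1-B^*\|_\tF^2\lesssim r\eps^2\ell^2,\qquad
\|\hat B_2-B^*\|_\tF^2\lesssim L^3\{R_0+\eps(D/n)^{1/2}+\eps D/n\}.
\]
\end{theorem}

When $n\le D$, reweighting leaves a bias whose squared norm may be as large as $\eps D/n$. This bias, however, is a sum of at most $\eps n$ among $n$ known matrices. A later block of data can measure $B^*$ along those matrices, which is a problem in $n$ dimensions instead of $pm$. The next algorithm imposes these measurements as constraints.

\begin{algorithm}[Cross-fitted reduced-rank regression]\label{alg2}
Split the rows into three consecutive blocks of size $\lfloor n/3\rfloor$. From now on, $n$ denotes the block size and $\eps$ is multiplied by four. Put $\Lambda=A_2L^3D/n$, $\sigma^2=A_3n\Lambda L^3$, $\zeta=A_4\eps(\Lambda L^3)^{1/2}$ and $\lambda=(2/r)^{1/2}\rho$.
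\begin{enumerate}
\item[(a)] Run Algorithm~\ref{alg1} on block 1. Let $\tilde B$ be the Frobenius projection of $\hat B_2$ onto $\{B:\|B-\hat B_1\|_2\le1/2\}$. On blocks 2 and 3, put $Z_i=x_i(y_i-\tilde B^\T x_i)^\T$.
\item[(b)] On block 2, find $w\in\mathcal W$ with $n^{-1}\sum_iw_i\vect(Z_i)\vect(Z_i)^\T\preceq\Lambda I$. Define
\[
\bar Z=\frac{\sum_iw_iZ_i}{\sum_iw_i},\qquad F_i=w_i(Z_i-\bar Z),\qquad \mathcal F(M)=(\ip{F_i}{M})_{i=1}^n .
\]
\item[(c)] Apply the robust mean estimator of Lemma~\ref{lem:cite}(ii), with parameter $\sigma$, to the vectors $\mathcal F(Z_j)\in\mathbb R^n$ of block 3. Call the result $\hat a$.
\item[(d)] Let $\hat B_3$ minimize $\frac12\|B-\tilde B-\bar Z\|_\tF^2+\lambda\|B\|_*$ subject to
\[
\max_{|J|\le\eps n}\ n^{-1}\sum_{i\in J}|\ip{F_i}{B-\tilde B}-\hat a_i|\le\zeta .
\]
\end{enumerate}
\end{algorithm}

The constraint in (d) bounds a sum of largest absolute values, so the program is convex and has polynomial size. Truncating $\hat B_3$ to rank $r$ at most doubles its Frobenius error.

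\begin{theorem}\label{th:alg2}
Under \eqref{E}, $n\le D$ and online contamination, with probability $1-O(1/n)$,
\[
\|\hat B_3-B^*\|_\tF^2\lesssim L^3\{R_0+\eps(D/n)^{1/2}\}.
\]
\end{theorem}

\appendix
\section{Proofs}

\subsection{Notation and preliminary results}

Let $G$ be the set of rows that are not replaced and $O$ its complement. For $B^*$ of rank at most $r$ and any $H$,
\begin{equation}\label{trunc}
\|\mathcal T_r(B^*+H)-B^*\|_\tF\le2\|H\|_{(2r)},\qquad \|\mathcal T_r(B^*+H)-B^*\|_2\le2\|H\|_2 .
\end{equation}
For the first bound, the difference $M$ has rank at most $2r$ and satisfies $\|M-H\|_\tF^2\le\|H\|_\tF^2$, so $\|M\|_\tF^2\le2\ip HM$. The second follows from Weyl's inequality.

Besides Bernstein's inequality and standard Gaussian and empirical process bounds, we use three published results.

\begin{lemma}\label{lem:cite}
(i) \citep[after truncation]{tropp} Let $v_1,\ldots,v_n$ be independent and identically distributed in dimension at most $n^2$, with $\|E(v_iv_i^\T)\|_2\le\mu$ and $\mathrm{pr}(\|v_i\|_2^2>R)\le n^{-2}$. With probability $1-O(1/n)$,
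\[
\Big\|n^{-1}\sum_iv_iv_i^\T\Big\|_2\le\mu+O\{(\mu RL/n)^{1/2}+RL/n\}.
\]
(ii) \citep{dkk17,scv} Suppose that $n$ vectors have empirical covariance at most $\sigma^2I$, and that at most $\eps n$ of them are replaced arbitrarily, with $\eps$ below a small constant. Given $\sigma$ and $\eps$, a polynomial-time algorithm returns a vector within Euclidean distance $O(\sigma\eps^{1/2})$ of the original average.

(iii) \citep[Theorem 5.10]{janson} A polynomial $f$ of degree $q$ in Gaussian variables satisfies $\|f\|_{L^j}\le j^{q/2}\|f\|_{L^2}$ for $j\ge1$. In particular, centred Gaussian quadratics are subexponential on the scale of their standard deviation.
\end{lemma}

Let $\mathcal W'$ be defined as $\mathcal W$, with $4\eps n$ in place of $2\eps n$. Call a set of rows \emph{small} if it has at most $\lceil4\eps n\rceil$ elements. The next lemma concerns the clean sample.

\begin{lemma}\label{lem:reg}
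Let $\eps^2n\ge d$ and let $A$ be large enough. Each of the following holds for all $w\in\mathcal W'$ simultaneously. The exceptional probability is $O(e^{-\eps^2n})$ in (a) and (b), and $O(e^{-\eps^2n}+1/n)$ in (c).
\begin{enumerate}
\item[(a)] For $z_i=(x_i^\T,e_i^\T)^\T$, we have $\|n^{-1}\sum_iw_iz_iz_i^\T-I\|_2\le\delta$. Also $\|n^{-1}\sum_{i\in J}z_iz_i^\T\|_2\le\delta$ for every small $J$.
\item[(b)] Let $W_i$ be independent and identically distributed $p\times m$ matrices such that every $\ip{W_i}M$ is a centred Gaussian quadratic with variance at most $4\|M\|_\tF^2$. Then $\|n^{-1}\sum_iw_iW_i\|_{(2r)}\le\rho$. This applies to $W_i=x_ie_i^\T$.
\item[(c)] For $v_i=\vect(x_ie_i^\T)$, we have $\|n^{-1}\sum_iw_iv_iv_i^\T-I\|_2\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $1-w$ is a convex combination of indicators of small sets, and there are $\exp\{O(\eps n\ell)\}$ such sets. For (a) and (b) it therefore suffices to bound the full sum and the sums over small sets.

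(a) The usual singular value bounds for Gaussian matrices show that the full sample covariance is within $O(\eps)$ of $I$. A $|J|\times d$ standard Gaussian matrix has norm at most $|J|^{1/2}+d^{1/2}+t$, except with probability $e^{-t^2/2}$. Taking $t^2\asymp\eps n\ell$ and a union bound gives $O(\eps\ell)$ for the small sets.

(b) Let $1\le j\le n/d$. The unit matrices of rank at most $j$ have a $1/4$-net of size $\exp\{O(jd)\}$ \citep[Lemma 3.1]{cp}. Since $\|\cdot\|_{(2j)}\le2^{1/2}\|\cdot\|_{(j)}$, the norm $\|\cdot\|_{(j)}$ is at most twice the maximum over the net. For fixed $J$ and unit $M$, Bernstein's inequality gives $|\sum_J\ip{W_i}M|\lesssim(|J|t)^{1/2}+t$, except with probability $2e^{-t}$. Take $t\asymp jd+\eps^2n$ for the full sum and $t\asymp jd+\eps n\ell$ for small sets. This yields
\[
\Big\|n^{-1}\sum_iw_iW_i\Big\|_{(j)}\lesssim(jd/n)^{1/2}+\eps\ell .
\]
If $2r\le n/d$, take $j=2r$. Otherwise take $j=\lfloor n/d\rfloor$ and use $\|\cdot\|_{(2r)}\le\lceil2r/j\rceil^{1/2}\|\cdot\|_{(j)}$.

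(c) The upper bound follows from $w_i\le1$ and Lemma~\ref{lem:cite}(i), with $\mu=1+\eps$ and $R\asymp DL^2$. For the lower bound, let $\phi(t)=t^2\wedge t_0^2$, with $t_0$ a large multiple of $\ell$. Then $E\phi(u^\T v_i)\ge1-2\eps$ for every unit vector $u$. The function $\phi$ is $2t_0$-Lipschitz and bounded by $t_0^2$. Symmetrization, contraction and the bounded differences inequality give, uniformly in $u$,
\[
n^{-1}\sum_i\phi(u^\T v_i)\ge1-O\{t_0(D/n)^{1/2}+t_0^2\eps\}.
\]
Inserting the weights lowers the left side by at most $4\eps t_0^2$, and $\phi(t)\le t^2$.
\end{proof}

\begin{lemma}\label{lem:pass}
Let $|G'|\ge(1-2\eps)n$, and write $a_i=v_i+v_i'$ for $i\in G'$. Suppose that $\|n^{-1}\sum_{G'}w_iv_iv_i^\T-I\|_2\le\kappa$ for all $w\in\mathcal W$, and that $n^{-1}\sum_{G'}v_i'v_i'^\T\preceq\eta^2I$. Then the indicator of $G'$ lies in $\mathcal W$ and passes $(a_i;\kappa,\eta)$. Every $w\in\mathcal W$ that passes satisfies
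\[
n^{-1}\sum_{i\notin G'}w_ia_ia_i^\T\preceq4(\kappa+\eta+\eta^2)I .
\]
\end{lemma}

\begin{proof}
For a unit vector $u$ and $w\in\mathcal W$, the triangle inequality gives
\[
\{(1-\kappa)_+^{1/2}-\eta\}_+^2\le n^{-1}\sum_{G'}w_i(u^\T a_i)^2\le\{(1+\kappa)^{1/2}+\eta\}^2 .
\]
The right side is at most $1+2\kappa+2\eta+2\eta^2$, which proves the first claim. The left side is at least $1-\kappa-2\eta$. Subtracting it from the bound imposed by passing proves the second.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

If \eqref{E} fails, increase $\eps$ until it holds with equality. By Theorem~\ref{th:alg1}, $\hat B_1$ then has squared error $O\{r(d+L)L^2/n\}=O(L^3R_0)$, which proves all three parts. Now assume \eqref{E}.

For (ii), use whichever of $\hat B_1$ and $\hat B_2$ has the smaller bound in Theorem~\ref{th:alg1}. For (iii), $R_{\rm a}\le2R_{\rm o}$ if $n>D$. If $n\le D$, choose between $\hat B_1$ and $\hat B_3$ in the same way, using Theorem~\ref{th:alg2}.

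For (i), choose $\hat B$ of rank at most $r$ and a set $J$ of at least $(1-\eps)n$ rows such that
\[
\Big\|n^{-1}\sum_{J'}x_i(y_i-\hat B^\T x_i)^\T\Big\|_{(2r)}\le\rho\quad\text{for all }J'\subset J\text{ with }|J'|\ge(1-2\eps)n .
\]
By Lemma~\ref{lem:reg}(b), the pair $(B^*,G)$ is admissible. Taking $J'=J\cap G$ for both pairs and subtracting gives $\|n^{-1}\sum_{J'}x_ix_i^\T(\hat B-B^*)\|_{(2r)}\le2\rho$. By Lemma~\ref{lem:reg}(a), the left side is at least $(1-\delta)\|\hat B-B^*\|_\tF$. \qed

\subsection{Proof of Theorem \ref{th:low}}

Let $K'$ be built from the same $X$ as $K$ and from independent copies $S'$ and $V'$.

\begin{lemma}\label{lem:herm}
For $f$ as in Theorem~\ref{th:low},
\[
|E_{P_\theta}(f)-E_{Q_\theta}(f)|^2\le\var_{Q_\theta}(f)\sum_{1\le j\le k/2}E|\ip K{K'}|^j .
\]
\end{lemma}

\begin{proof}
Put $g(X,Y_0)=E_{B_0}f(X,Y_0+\theta XB_0)$. It has degree at most $k$ in $Y_0$, has the same two expectations as $f$, and has no larger variance under $Q_\theta$.

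Fix $X$ and expand $g=\sum_{j\le k}\ip{T_j}{H_j(y)}$, where $y=\vect(Y_0)$, the $H_j$ are the Hermite tensors and the $T_j$ are symmetric. Under $Q_\theta$, the conditional mean of $g$ is $T_0$ and its conditional variance is $\sum_{j\ge1}j!\|T_j\|^2$.

Write $\bar K=K1_{\mathcal G}$. If $y\sim N(0,I+\bar K)$, then $E\exp(t^\T y-\|t\|_2^2/2)=\exp(t^\T\bar Kt/2)$. Comparing coefficients shows that the odd terms have mean zero and that
\[
E_{P_\theta}(g\mid X)-T_0=\sum_{1\le j\le k/2}\frac{(2j)!}{2^jj!}\ip{T_{2j}}{E(\bar K^{\otimes j}\mid X)} .
\]
Apply the Cauchy--Schwarz inequality over $j$ and over $X$. The claim follows from $\binom{2j}{j}4^{-j}\le1$ and
\[
\|E(\bar K^{\otimes j}\mid X)\|^2=E(\ip{\bar K}{\bar K'}^j\mid X)\le E(|\ip K{K'}|^j\mid X).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mom}
For $j\ge1$, we have $\|\ip\Gamma{\Gamma'}\|_{L^j}\lesssim j^4pn/\eps^2$ and $\|\ip{\Pi_\theta}{\Pi_\theta'}\|_{L^j}\lesssim j^2r^{2-\theta}/m$.
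\end{lemma}

\begin{proof}
Put $h_i=s_is_i'$, $h=\sum_ih_i$ and $\nu=\sum_ih_i^2$. The $h_i$ are independent and centred, with $|h_i|\le4/\eps^2$ and $E(h_i^2)\le4/\eps^2$. Since $\eps^2n\ge1$, Bernstein's inequality gives
\begin{equation}\label{h}
\|h\|_{L^j}\lesssim jn^{1/2}/\eps,\qquad \|\nu\|_{L^j}\lesssim jn/\eps^2 .
\end{equation}
Let $\chi_i=\|x_i\|_2^2-p$ and $\omega_{il}=\ip{x_ix_i^\T-I}{x_lx_l^\T-I}$. For $i\ne l$ we have $(x_i^\T x_l)^2=\omega_{il}+\chi_i+\chi_l+p$. Hence
\[
\ip\Gamma{\Gamma'}=\sum_ih_i^2\chi_i^2+p(h^2-\nu)+2\sum_ih_i(h-h_i)\chi_i+2\sum_{i<l}h_ih_l\omega_{il}.
\]
Here $E(\chi_i^2)=2p$ and $E(\chi_i^4)\le60p^2$. The $\omega_{il}$ are centred and uncorrelated, with variance $2p(p+1)$. Given the labels, each of the four terms therefore has $L^2$ norm $O\{p(h^2+\nu)\}$. The sum has degree four in $X$, so Lemma~\ref{lem:cite}(iii) and \eqref{h} prove the first bound.

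The entries of $\Pi_1$ on and above the diagonal are centred and uncorrelated, with variances $2r/m^2$ and $r/m^2$, respectively. Thus $\|\ip{\Pi_1}{\Pi_1'}\|_{L^2}\le2r/m$ and $\var(\tr\Pi_1)=2r/m$. Moreover,
\[
\ip{\Pi_0}{\Pi_0'}=\ip{\Pi_1}{\Pi_1'}+(r/m)(\tr\Pi_1+\tr\Pi_1')+r^2/m,
\]
which has $L^2$ norm $O(r^2/m)$. Both inner products have degree four in $(V,V')$, so Lemma~\ref{lem:cite}(iii) proves the second bound.
\end{proof}

The two random factors in $\ip K{K'}=(\beta^4/p^2)\ip\Gamma{\Gamma'}\ip{\Pi_\theta}{\Pi_\theta'}$ are independent. Therefore
\begin{equation}\label{gamma}
\|\ip K{K'}\|_{L^j}\lesssim j^6\gamma,\qquad \gamma=\frac{b^2n}{r^\theta\eps^2D}.
\end{equation}
For $\theta=0$, square the second bound in \eqref{b}. For $\theta=1$, multiply the two bounds. In both cases $\gamma\le c^2k^{-8}$. For small $c$, the sum in Lemma~\ref{lem:herm} is then at most $\sum_{j\ge1}(2k^2)^{-j}\le k^{-2}$. \qed

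\subsection{Proof of Theorem \ref{th:red}}

Let $U\in\mathbb R^{p\times r}$ have independent $N(0,\beta^2/p)$ entries, and set
\[
B^*=UV^\T,\qquad \Sigma=I-\beta^2\Pi_\theta .
\]

\begin{lemma}\label{lem:real}
We have $\mathrm{pr}(\mathcal G^c)=O(e^{-m/2}+e^{-\eps n/6})$. On $\mathcal G$, $K\succeq-I/4$ and $\|\Sigma-I\|_2\le\eps^2$. The law $P_\theta$ is within total variation distance $\mathrm{pr}(\mathcal G^c)$ of the law obtained by drawing a clean sample with parameters $(B^*,\Sigma)$ and corrupting at most $\eps n$ responses. The contamination is online if $\theta=0$ and adaptive if $\theta=1$.
\end{lemma}

\begin{proof}
Let $G=\{i:s_i=1\}$. We have $\|SX\|_2^2\le\|X\|_2^2+4\|X_O\|_2^2/\eps^2$ and $p\le\eps n$. The probability bound follows from the Chernoff bound for $|O|$ and Gaussian norm bounds.

On $\mathcal G$, the eigenvalues of $\Gamma$ lie in $[-4p/\eps^2,\,An/\eps]$ and those of $\Pi_\theta$ lie in $[-\theta r/m,\,9]$. Thus $\|\Sigma-I\|_2\le9\beta^2\le\eps^2$. By \eqref{b}, the least eigenvalue of $K$ is at least
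\[
-\max\{36\beta^2/\eps^2,\ \theta Abn/(\eps D)\}\ge-1/4 .
\]

Let $\theta=0$. Given $U$ and $V$, generate the rows independently by
\[
y_i\mid x_i,s_i\ \sim\ N(s_iB^{*\T}x_i,\ I-\beta^2s_i^2VV^\T).
\]
Rows with $s_i=1$ follow the clean model, so this is a Huber mixture with weight $\eps/2$. The adversary stops if the budget is exhausted, which does not happen on $\mathcal G$. After integrating out $U$, the matrix $Y$ is centred Gaussian given $(X,S,V)$, with covariance
\[
I+(\beta^2/p)SXX^\T S\otimes VV^\T-\beta^2S^2\otimes VV^\T=I+K .
\]

Let $\theta=1$. Under $P_1$, given $(X,S,V)\in\mathcal G$, the submatrix $Y_G$ is centred Gaussian with covariance
\[
I+\frac{\beta^2}p(X_GX_G^\T-pI)\otimes\Pi_1+\frac{\beta^2r}{pm}X_GX_G^\T\otimes I
=\frac{\beta^2}pX_GX_G^\T\otimes VV^\T+I\otimes\Sigma .
\]
This is exactly the conditional law of the clean responses $X_GUV^\T+\mathcal E_G$. The adversary draws $S$. On $\mathcal G$, it keeps the clean $Y_G$ and draws $Y_O$ from its conditional law under $P_1$ given $(Y_G,X,S,V)$. Off $\mathcal G$, it changes nothing.

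In both cases, if $\|V\|_2>3$ the parameters may be replaced by any admissible values.
\end{proof}

We turn to the theorem. Comparing the lower bound on $b$ with \eqref{b} gives $D/d\ge A_1r$. For $\theta=1$ this follows from $A_1rd/n\le b\le D/n$, and for $\theta=0$ from $A_1^2\eps^2rd/n\le b^2\le\eps^2D/n$. Hence $p\wedge m\ge A_1r$. For large $A_1$ we also have $\rho\le b^{1/2}/10$.

The variable $\|B^*\|_\tF^2=\ip{U^\T U}{V^\T V}$ has mean $b$ and variance $O\{b^2/(p\wedge m)\}$. For large $A_1$, the following therefore hold under the relevant law, outside events of total probability at most $0.1$: $\mathcal G$, parts (a) and (b) of Lemma~\ref{lem:reg}, and
\[
\|B^*\|_\tF^2\ge b/2,\qquad\|B^*\|_2\le1,\qquad\|B_0\|_2\le3(bd/D)^{1/2}.
\]
Let $M=\mathcal T_r(\hat B)/\|\mathcal T_r(\hat B)\|_\tF$, with $M=0$ if the denominator vanishes. By sorting, compute
\[
T=\max_{|J|\ge(1-\eps)n}\ n^{-1}\sum_{i\in J}x_i^\T My_i,
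\]
and reject $Q_\theta$ if $T>b^{1/2}/2$.

Under $P_\theta$, if the estimator succeeds, \eqref{trunc} gives $\|\mathcal T_r(\hat B)-B^*\|_\tF\le(b/50)^{1/2}\le\|B^*\|_\tF/5$. Hence $\ip M{B^*}\ge0.979\|B^*\|_\tF$. Taking $J=G$ and using Lemma~\ref{lem:reg},
\[
T\ge(0.979-\delta)\|B^*\|_\tF-\rho>b^{1/2}/2 .
\]
Under $Q_\theta$, whatever the estimator returns, $\|M\|_*\le r^{1/2}$. Lemma~\ref{lem:reg} then gives
\[
T\le(1+\delta)r^{1/2}\|B_0\|_2+\rho\le\{6(rd/D)^{1/2}+0.1\}b^{1/2}\le b^{1/2}/2 .
\]
The two error probabilities sum to at most $0.2$. \qed

\subsection{Proof of Corollary \ref{cor}}

Put $\mu_\theta=\min\{r\eps^2,\eps(D/n)^{(1+\theta)/2}\}$, so that $b_\theta\gtrsim\mu_\theta/L^{16}$. By passing to a subsequence, we may assume that one of two cases holds throughout.

If $b_\theta\ge A_1(rd/n+\eps^2\ell^2)$, then $\eps^2n\ge d$, and Theorem~\ref{th:red} and Hypothesis H exclude error $o(\mu_\theta/L^{16})$. Otherwise $\mu_\theta\lesssim L^{18}R_0$, and the minimax lower bound excludes error $o(\mu_\theta/L^{18})$. In both cases the minimax bound also excludes $o(R_0)$.

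It remains to note that $R_{\rm o}=R_0+\mu_0$, that $R_{\rm a}\le R_0+\mu_0+\mu_1$, and that every online contamination is adaptive. \qed

\subsection{Proof of Theorem \ref{th:iso}}

Let $K_2=\beta^2S\otimes\Pi_1$. On $\mathcal G$, $\|K_2\|_2\le18\beta^2/\eps\le1/4$, so the covariance remains positive definite. In the proof of Lemma~\ref{lem:real}, the term $K_2$ adds $\beta^2s_i\Pi_1$ to the noise covariance of row $i$. The clean rows now have noise covariance
\[
I-\beta^2\Pi_\theta+\beta^2\Pi_1=\{1-(1-\theta)b/m\}I,
\]
which the rescaling turns into $I$. Since $b/m\le c\eps^2$, the rescaling multiplies $B^*$ by $1+O(\eps^2)$, and the proof of Theorem~\ref{th:red} is unaffected.

Three terms are added to $\ip K{K'}$. Two of them have the form
\[
\ip K{K_2'}=(\beta^4/p)\Big(\sum_is_ih_i\chi_i\Big)\ip{\Pi_\theta}{\Pi_1'} .
\]
Given the labels, the sum has $L^2$ norm at most $(2/\eps)(2p\nu)^{1/2}$. The last factor has $L^2$ norm $O(r/m)$. By Lemma~\ref{lem:cite}(iii), \eqref{h} and $n\ge p$,
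\[
\|\ip K{K_2'}\|_{L^j}\lesssim j^4\beta^4r(n/p)^{1/2}/(\eps^2m)\le j^4\gamma .
\]
The third term is $\ip{K_2}{K_2'}=\beta^4h\ip{\Pi_1}{\Pi_1'}$. Its $L^j$ norm is $O\{j^3b^2n^{1/2}/(\eps rm)\}$, which is $O(j^3c^2k^{-8})$ by the extra condition. The argument following \eqref{gamma} now applies unchanged. \qed

\subsection{Proof of Theorem \ref{th:alg1}}

We work on the event of Lemma~\ref{lem:reg}. Write $\Delta=B^*-B$, so that $u_i=e_i+\Delta^\T x_i$ for $i\in G$. Restricting $w\in\mathcal W$ to a set of at least $(1-2\eps)n$ rows gives an element of $\mathcal W'$.

\emph{Stage 1.} We show by induction that $\|\Delta\|_2\le\tau$. Apply Lemma~\ref{lem:pass} with $G'=G$, first to $a_i=v_i=x_i$, and then to $a_i=u_i$, $v_i=e_i$, $v_i'=\Delta^\T x_i$ with $\eta=2\tau$. Step (a) is feasible, and the Cauchy--Schwarz inequality gives
\[
\Big\|n^{-1}\sum_Ow_ix_iu_i^\T\Big\|_2\le4\{\delta(\delta+2\tau+4\tau^2)\}^{1/2}\le4\delta+4(2\delta\tau)^{1/2}+8\delta^{1/2}\tau\le\tau/4+68\delta .
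\]
By Lemma~\ref{lem:reg}(a), $\|n^{-1}\sum_Gw_ix_iu_i^\T-\Delta\|_2\le\delta+\delta\tau$. The new error is thus at most $\tau/2+70\delta$, as required.

At the end of the stage, $\tau\le141\delta$. By \eqref{trunc}, $\|\hat B_1-B^*\|_2\le282\delta\le1/2$. This difference has rank at most $2r$, which gives the bound on $\|\hat B_1-B^*\|_\tF^2$ and shows that $\|\hat B_1-B^*\|_\tF\le r^{1/2}$.

\emph{Stage 2.} We show by induction that $\|\Delta\|_\tF\le\tau$. Let
\[
G'=\{i\in G:\|\Delta^\T x_i\|_2^2\le\delta\tau^2/\eps\}.
\]
By Lemma~\ref{lem:reg}(a), the sum of $\|\Delta^\T x_i\|_2^2$ over any $\lceil\eps n\rceil$ clean rows is at most $n\delta\tau^2$. Hence $|G'|\ge(1-2\eps)n$. For a unit matrix $M$,
\[
n^{-1}\sum_{G'}\ip{x_ix_i^\T\Delta}M^2\le(\delta\tau^2/\eps)\,n^{-1}\sum_{G'}\|M^\T x_i\|_2^2\le\eta^2 .
\]
Lemma~\ref{lem:pass} therefore applies with $v_i=\vect(x_ie_i^\T)$ and $v_i'=\vect(x_ix_i^\T\Delta)$. Step (c) is feasible, and
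\[
\Big\|n^{-1}\sum_{i\notin G'}w_ix_iu_i^\T\Big\|_\tF\le\{8\eps(\kappa+\eta+\eta^2)\}^{1/2}\le3(\eps\kappa)^{1/2}+3(2\delta\tau)^{1/2}+3(2\delta)^{1/2}\tau .
\]
By Lemma~\ref{lem:reg}(a) and (b), $\|n^{-1}\sum_{G'}w_ix_iu_i^\T-\Delta\|_{(2r)}\le\rho+\delta\tau$. Since $3(2\delta\tau)^{1/2}\le\tau/16+72\delta$ and $\delta\le\rho$, the two bounds sum to at most $\tau/4+73\rho+3(\eps\kappa)^{1/2}$. Now \eqref{trunc} completes the induction. At the end, $\tau^2\lesssim\rho^2+\eps\kappa$, which is the stated bound because $\ell\le L$. \qed

\subsection{Proof of Theorem \ref{th:alg2}}

Each block is contaminated at a rate no larger than the redefined $\eps$, and \eqref{E} still holds. Let $\Delta=B^*-\tilde B$. By Theorem~\ref{th:alg1}, the convex set in step (a) contains $B^*$. Since $rd\le2D$ and $n\le D$, it follows that
\[
\|\Delta\|_2\le1,\qquad\|\Delta\|_\tF^2\le\|\hat B_2-B^*\|_\tF^2\lesssim L^3D/n .
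\]

\emph{Block 2.} Condition on block 1. Because the contamination is online, the clean versions $Z_i^\circ$ of the $Z_i$ are independent and identically distributed with mean $\Delta$. Each $\ip{Z_i^\circ-\Delta}M$ is a centred Gaussian quadratic, with variance at most
\[
(1+\eps)\|M\|_\tF^2+2\|M\Delta^\T\|_\tF^2\le4\|M\|_\tF^2 .
\]
Apply Lemma~\ref{lem:cite}(i) with $\mu=4+\|\Delta\|_\tF^2$ and $R\asymp DL^2$. It shows that the indicator of $G$ is feasible in step (b) when $A_2$ is large. For the chosen weights,
\begin{equation}\label{F}
\|\mathcal F(M)\|_2^2\le\sum_iw_i\ip{Z_i-\bar Z}M^2\le\sum_iw_i\ip{Z_i}M^2\le n\Lambda\|M\|_\tF^2 .
\end{equation}
Let $\omega=n^{-1}\sum_Gw_i\ge1/2$ and $\Xi=n^{-1}\sum_Gw_i(Z_i-\Delta)$. Lemma~\ref{lem:reg}(b) gives $\|\Xi\|_{(2r)}\le\rho$. The identity $\sum_iF_i=0$ gives
\begin{equation}\label{bias}
\omega(\bar Z-\Delta)=\Xi+n^{-1}\sum_OF_i .
\end{equation}

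\emph{Block 3.} Condition on blocks 1 and 2. Because the contamination is online, $\mathcal F$ is independent of the clean rows of block 3. The vectors $\xi_j=\mathcal F(Z_j^\circ)$ are thus independent and identically distributed with mean $a=\mathcal F(\Delta)$.

By \eqref{F}, their covariance is at most $4n\Lambda I$, and each coordinate of $\xi_j-a$ is subexponential on the scale $(n\Lambda)^{1/2}$. Lemma~\ref{lem:cite}(i), with $R\asymp n^2\Lambda L^2$, shows that their empirical covariance is at most $\sigma^2I$ when $A_3$ is large. Let $\bar\xi$ be their average. Bernstein's inequality and Lemma~\ref{lem:cite}(ii) give, with probability $1-O(1/n)$,
\[
\|\bar\xi-a\|_\infty\lesssim(\Lambda L)^{1/2},\qquad\|\hat a-\bar\xi\|_2\lesssim(\eps n\Lambda L^3)^{1/2}.
\]
For $|J|\le\eps n$, it follows that
\[
n^{-1}\sum_J|\hat a_i-a_i|\le\eps\|\bar\xi-a\|_\infty+(\eps/n)^{1/2}\|\hat a-\bar\xi\|_2\le\zeta
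\]
when $A_4$ is large. Hence $B^*$ is feasible in step (d).

\emph{The final program.} Let $H=\hat B_3-B^*$. Both $\hat B_3$ and $B^*$ satisfy the constraint with $J=O$, so $|n^{-1}\sum_O\ip{F_i}H|\le2\zeta$. Splitting the singular value decomposition of $H$ into consecutive groups of $2r$ terms gives
\[
\ip\Xi H\le\rho\{\|H\|_\tF+(2r)^{-1/2}\|H\|_*\}.
\]
With \eqref{bias}, these bounds yield $\ip{\bar Z-\Delta}H\le2\rho\|H\|_\tF+\lambda\|H\|_*+4\zeta$. Comparing the objective at $\hat B_3$ and at $B^*$, we obtain
\[
\tfrac12\|H\|_\tF^2\le2\rho\|H\|_\tF+4\zeta+\lambda(\|H\|_*+\|B^*\|_*-\|B^*+H\|_*).
\]
Write $H=H'+H''$, where $H''$ is the part orthogonal to both the row and column spaces of $B^*$. Then $H'$ has rank at most $2r$, and $\|B^*+H''\|_*=\|B^*\|_*+\|H''\|_*$. The last bracket is therefore at most $2\|H'\|_*\le2(2r)^{1/2}\|H\|_\tF$. Thus $\frac12\|H\|_\tF^2\le6\rho\|H\|_\tF+4\zeta$, and
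\[
\|H\|_\tF^2\lesssim\rho^2+\zeta\lesssim L^3\{R_0+\eps(D/n)^{1/2}\}. \tag*{$\square$}
\]

\end{document}
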